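\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{On nonlinear discrete-time systems with a sign-regular Jacobian: variation diminishing, entrainment, and a dichotomy between periodicity and chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A periodic dynamical system entrains if its bounded trajectories converge to trajectories with the period of the system. Alseidi, Margaliot, and Garloff proved entrainment for discrete-time systems in which the average of the Jacobian over every line segment is totally positive, and asked for simple conditions that ensure this.

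It is shown here that on a rectangular state space no averaging is needed: a totally positive, or merely oscillatory, Jacobian at each point implies entrainment. On an arbitrary open state space the same condition forces every precompact trajectory to approach a periodic one, but the period can be any multiple of that of the system, even on a planar convex set. The main tool is a variation diminishing theorem for nonlinear maps.

All Jacobian conditions that are open, are invariant under positive row scalings, and force convergence to periodic trajectories on rectangular state spaces are then determined. Such a condition has this effect if and only if all products of the admissible matrices have real nonzero eigenvalues, and if and only if these matrices are strictly sign-regular with respect to a common signing of the index sets. Every other open, scaling-invariant condition admits a system with a horseshoe.
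\end{abstract}

\section{Introduction}

When the $k\times k$ minors of a real matrix are all positive or all negative, the matrix is said to be \emph{strictly sign-regular of order~$k$} ($SSR_k$). It is \emph{strictly sign-regular} ($SSR$) when this holds for every~$k$. It is \emph{totally positive} (TP) when all its minors are positive, \emph{totally nonnegative} (TN) when none is negative, and \emph{oscillatory} when it is TN and has a TP power~\cite{FJ,GK,Pinkus}.

These matrices have a variation diminishing property (VDP). Let $s^-(z)$ count the sign changes of $z\in\R^n$ with zero entries ignored, and let $s^+(z)$ be the largest count obtainable by assigning signs to the zero entries. If $A$ is $SSR$ then
\begin{equation}\label{eq:vdp}
s^+(Az)\le s^-(z)\quad\text{for all }z\ne0 .
\end{equation}
As Margaliot and Sontag~\cite{MS} explain, this inequality and the work of Schwarz~\cite{Schwarz} underlie the theorems of Smillie~\cite{Smillie} and Smith~\cite{Smith91} on tridiagonal cooperative differential equations.

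Alseidi, Margaliot, and Garloff~\cite{AMG} developed the analogous theory for
\begin{equation}\label{eq:sys}
x(i+1)=f(i,x(i)),\qquad x(i)\in\Omega\subseteq\R^n .
\end{equation}
Let $J(i,x)$ be the Jacobian of $f(i,\cdot)$. Suppose that $f$ is $T$-periodic in $i$, that $\Omega$ is compact and convex, and that
\begin{equation}\label{eq:avg}
\int_0^1J(i,ra+(1-r)b)\,\mathrm dr\ \text{ is TP for all }a,b\in\Omega\text{ and all }i .
\end{equation}
They proved that the system then \emph{entrains}: each trajectory approaches a $T$-periodic one~\cite[Theorem~7]{AMG}. Total positivity is not preserved by averaging, so \eqref{eq:avg} is hard to check, and they left open the problem of finding simple conditions for it.

Hypotheses on pairs of points are common in this subject. Katz, Margaliot, and Fridman~\cite{KMF} assume that the integrals in \eqref{eq:avg} are oscillatory, obtain convergence to $(n-1)T$-periodic trajectories, and verify the assumption for several special classes. The transversality theorem of Oliva, Kuhl, and Magalh\~aes~\cite{OKM} assumes an oscillatory Jacobian and, in addition, a VDP for differences of points. The theory of nested cones of Tere\v{s}\v{c}\'ak~\cite{Ter} (see also~\cite{GZ,Zhou}) takes cone invariance for differences of solutions as an axiom. Pointwise conditions are known to suffice in the plane, through the theory of planar cooperative maps~\cite{Smith98}. For sign-regularity of a single order, see~\cite{AMG2} for linear discrete-time systems and~\cite{WM} for differential equations.

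This leaves two questions. Does total positivity of the Jacobian itself control the dynamics in every dimension? And which conditions on the Jacobian can do so at all? Our contributions are the following.
\begin{enumerate}[(1)]
\item We determine all open, scaling-invariant classes of Jacobians that force convergence to periodic trajectories on rectangular state spaces. The criterion is linear: all products of matrices in the class must have real nonzero eigenvalues. The classes that satisfy it are described by the signs of their minors, and all others admit chaos (Theorem~\ref{thm:dich}).
\item We prove entrainment on rectangular state spaces when the Jacobian is oscillatory at each point. For other state spaces we prove convergence to subharmonic trajectories, with a sharp bound on the period (Theorem~\ref{thm:osc}).
\item We extend \eqref{eq:vdp} from matrices to nonlinear maps (Theorem~\ref{thm:vdp}). In particular, the additional hypothesis in~\cite{OKM} always holds.
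\end{enumerate}

Section~\ref{sec:pre} fixes notation and recalls the tools we need. Section~\ref{sec:main} states the main theorems and proves the results on maps and matrices. Section~\ref{sec:appl} applies these to dynamical systems and completes the proofs. Section~\ref{sec:conc} lists what remains open.

\section{Preliminaries}\label{sec:pre}

We write $[k]:=\{1,\dots,k\}$, a prime for transposition, $|\cdot|$ for the Euclidean norm, and $e^k$ for the $k$th unit vector. The minor of $A$ with row set $\alpha$ and column set $\beta$ is $A(\alpha|\beta)$. The minors of order $k$ form the compound matrix $A^{(k)}$. The Cauchy--Binet formula says that $(AB)^{(k)}=A^{(k)}B^{(k)}$, and the eigenvalues of $A^{(k)}$ are the products of $k$ eigenvalues of $A$~\cite{Pinkus}. The letters $D,E$ always denote diagonal matrices, and $D\ge0$ or $D>0$ refers to the diagonal entries.

A \emph{box} is a product of $n$ closed intervals, which may be unbounded or degenerate. A $C^1$ map on a set is understood to be defined and $C^1$ near that set. The Jacobian of a map $g$ is $J_g$.

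In \eqref{eq:sys} each $f(i,\cdot)$ is $C^1$ and maps $\Omega$ into itself, and $x(i,a)$ is the trajectory with $x(0)=a$. A $T$-periodic system has the \emph{period map} $F(a):=x(T,a)$. The trajectory of $a$ converges to an $mT$-periodic trajectory exactly when $F^{ml}(a)$ converges in $\Omega$ as $l\to\infty$. The system \emph{has a horseshoe} if, on some compact invariant set, $F$ is topologically conjugate to the one-sided or two-sided full shift on two symbols.

\begin{Proposition}[Farkas, Ville; see {\cite[Chapter~2]{Gale}}]\label{prop:alt}
Let $M\in\R^{k\times n}$ and $b\in\R^k$. Inequalities between vectors are entrywise.
\begin{enumerate}[(i)]
\item Either $Md=b$ for some $d\ge0$ with at most $k$ nonzero entries, or there is $c$ with $M'c\ge0$ and $b'c<0$.
\item Either $Md>0$ for some $d\ge0$, or $M'c\le0$ for some nonzero $c\ge0$.
\end{enumerate}
\end{Proposition}

\begin{Proposition}[\cite{GK,Pinkus}]\label{prop:prod}
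The product of a TP matrix and a nonsingular TN matrix is TP. A product of $n$ or more oscillatory $n\times n$ matrices is TP. The identity matrix is a limit of TP matrices.
\end{Proposition}

We need a wider notion of sign-regularity.

\begin{Definition}
A \emph{signing} is a function $\chi$ from the nonempty subsets of $[n]$ to $\{-1,1\}$. A matrix $A\in\R^{n\times n}$ is \emph{$\chi$-SSR} if there are signs $\epsilon_1,\dots,\epsilon_n$ such that
\[
\epsilon_k\,\chi(\alpha)\chi(\beta)A(\alpha|\beta)>0
\]
for every $k\in[n]$ and all $k$-element sets $\alpha,\beta$. It is \emph{$\chi$-TP} if all $\epsilon_k=1$. We put $\epsilon_0:=1$ and $\eta_k:=\epsilon_{k-1}\epsilon_k$.
\end{Definition}

For $\chi\equiv1$ these are the $SSR$ and TP matrices. Kushel~\cite{Kushel} studied the spectra and the linear VDPs of matrices whose compounds are diagonally similar to positive matrices, which is the $\chi$-TP case.

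The set of $\chi$-SSR matrices with given $\epsilon_k$ is open and closed under transposition. By the Cauchy--Binet formula, a product of $\chi$-SSR matrices is $\chi$-SSR, and the signs $\epsilon_k$ multiply. The next fact is the usual Perron argument, as in~\cite[Theorem~2]{AMG}.

\begin{Proposition}\label{prop:frame}
Suppose that a $\chi$-SSR matrix exists. After possibly reversing the sign of $\chi$ on all sets of certain sizes, which does not affect the definition above, there is $V\in\R^{n\times n}$ with
\begin{equation}\label{eq:frame}
\chi(\alpha)V(\alpha|[k])>0\quad\text{for every }k\text{ and every $k$-element set }\alpha .
\end{equation}
\end{Proposition}
\begin{proof}
If $A$ is $\chi$-SSR then $AA'$ is $\chi$-TP and positive definite. Let the columns of $V$ be orthonormal eigenvectors of $AA'$, in order of decreasing eigenvalue. Then $(V(\alpha|[k]))_\alpha$ is an eigenvector of $(AA')^{(k)}$ for its largest eigenvalue. Conjugation by $\diag(\chi(\alpha))$ makes $(AA')^{(k)}$ entrywise positive, so Perron's theorem gives the claim.
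\end{proof}

For $\chi\equiv1$ we take instead the Vandermonde matrix $V=(i^{\,l-1})_{i,l=1}^n$, which also satisfies \eqref{eq:frame}.

\section{Main Results}\label{sec:main}

\begin{Definition}
A \emph{structural class} is a nonempty open set $\A\subseteq\R^{n\times n}$ such that $DA\in\A$ whenever $A\in\A$ and $D>0$. We call \eqref{eq:sys} an \emph{$\A$-system} if $J(i,x)\in\A$ for all $i$ and all $x\in\Omega$.
\end{Definition}

Thus a structural condition tolerates small modeling errors, and it survives when each component of $f$ is passed through a function with positive derivative. Any consistent collection of strict sign conditions on minors is structural.

\begin{Theorem}\label{thm:dich}
For a structural class $\A$ the following are equivalent.
\begin{enumerate}[(i)]
\item In every periodic $\A$-system on a box, every bounded trajectory converges to a periodic trajectory.
\item No periodic $\A$-system on a compact box has a horseshoe.
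\item Every finite product of matrices in $\A$ has only real, nonzero eigenvalues.
\item There is a signing $\chi$ such that every matrix in $\A$ is $\chi$-SSR.
\end{enumerate}
If these conditions hold and the box in (i) is compact, then the periods of the limit trajectories have a bound that depends only on the system.
\end{Theorem}

For the classical signing we can identify the period, and the state space may be arbitrary.

\begin{Theorem}\label{thm:osc}
Let \eqref{eq:sys} be $T$-periodic on a set $\Omega\subseteq\R^n$, and let $J(i,x)$ be oscillatory (for instance, TP) for all $i$ and all $x\in\Omega$. Suppose that the points $x(lT,a)$, $l\ge0$, lie in the union of $N$ compact boxes contained in $\Omega$. Then $x(i,a)$ converges to an $mT$-periodic trajectory with $m\le N$. In particular:
\begin{enumerate}[(i)]
\item if $\Omega$ is a box, then every bounded trajectory converges to a $T$-periodic trajectory;
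\item if $\Omega$ is open, then every trajectory with compact closure in $\Omega$ converges to a periodic trajectory.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Statement (i) removes assumption \eqref{eq:avg} on boxes, and it applies to systems that violate \eqref{eq:avg} (Example~\ref{ex:box}). On general convex sets \eqref{eq:avg} cannot be replaced by its pointwise version: Example~\ref{ex:cycle} attains $m=N$, for every $N$, on a tilted rectangle in the plane.
\end{Remark}

The rest of this section treats maps and matrices. The proofs of Theorems~\ref{thm:dich} and~\ref{thm:osc} are completed in Section~\ref{sec:appl}.

\subsection{Maps whose Jacobian is $\chi$-SSR}

Fix $\chi$ and $V$ satisfying \eqref{eq:frame}, and let $V_k$ consist of the first $k$ columns of $V$. Any $k$ rows of $V_k$ are linearly independent. Hence
\begin{equation}\label{eq:supp}
\text{if }w\ne0\text{ and }V_k'w=0,\text{ then }w\text{ has at least }k+1\text{ nonzero entries.}
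\end{equation}
Put $C_0:=\{0\}$ and
\[
C_k:=\{DV_kc:\ D\ge0,\ c\in\R^k,\ c_k>0\},\qquad k\in[n].
\]
Say that $c\in\R^k$ \emph{fits} $z$ if $z_i(V_kc)_i>0$ whenever $z_i\ne0$. Then $z\in C_k$ if and only if some $c$ with $c_k>0$ fits $z$. The vectors that fit $z$ form an open convex set, so $c$ can be chosen such that $V_kc$ has no zero entry. Thus $C_k$ is a finite union of closed orthants. The next lemma is a form of the standard duality for oriented matroids~\cite{OM}.

\begin{Lemma}\label{lem:cones}
Let $k\in[n]$.
\begin{enumerate}[(i)]
\item $C_k\cap(-C_k)=C_{k-1}\cup(-C_{k-1})$, and $C_n\cup(-C_n)=\R^n$.
\item $z\notin C_k$ if and only if $V_k'Ez=-e^k$ for some $E\ge0$. In that case $E$ can be chosen with at most $k$ nonzero entries.
\item $0\notin\Int C_k$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) We have $z\in C_k\cap(-C_k)$ exactly when $z$ is fitted both by a vector with $c_k>0$ and by one with $c_k<0$. By openness and convexity, this holds exactly when $z$ is fitted by a vector with $c_k=0$. For $k=1$ this means $z=0$. For $k>1$ we can perturb the vector so that $c_{k-1}\neq0$, so it means that $z$ or $-z$ lies in $C_{k-1}$. Finally, $V^{-1}z$ fits $z$, and its last entry can be perturbed to be nonzero.

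(ii) If $V_k'Ez=-e^k$ and $c$ fits $z$, then $-c_k=(V_kc)'Ez\ge0$. So $z\notin C_k$. If no such $E$ with at most $k$ nonzero entries exists, then Proposition~\ref{prop:alt}(i), applied to $V_k'\diag(z)$ and $-e^k$, gives $c$ with $c_k>0$ and $z_i(V_kc)_i\ge0$ for all $i$. At most $k-1$ entries of $V_kc$ vanish, and the corresponding rows of $V_k$ are independent. A small perturbation of $c$ therefore fits $z$, and $z\in C_k$.

(iii) Choose $z$ with $V_k'z=-e^k$. By (ii), $tz\notin C_k$ for all $t>0$.
\end{proof}

\begin{Lemma}\label{lem:lin}
If $A$ is $\chi$-SSR and $z\in C_k\setminus\{0\}$, then $\eta_kAz\in\Int C_k$.
\end{Lemma}
\begin{proof}
We first show that $\eta_kAz\in C_k$. Since $C_k$ is closed, we may assume that $z=DV_kc$ with $D>0$ and $c_k>0$. If $\eta_kAz\notin C_k$, then for some $E\ge0$,
\[
\eta_kV_k'EADV_k\,c=-e^k .
\]
The vector $EAz$ is nonzero and is annihilated by $V_{k-1}'$. So $E$ has at least $k$ positive entries, by \eqref{eq:supp}. Put $\mu_0:=1$ and, for $1\le j\le k$,
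\[
\mu_j:=\det(V_j'EADV_j)=\sum_{\alpha,\beta}V(\alpha|[j])\,E(\alpha|\alpha)\,A(\alpha|\beta)\,D(\beta|\beta)\,V(\beta|[j]).
\]
The sum has nonzero terms, and all of them have the sign $\epsilon_j$. Cramer's rule gives $c_k=-\eta_k\mu_{k-1}/\mu_k<0$, a contradiction.

The same conclusion holds for all $\tilde A$ near $A$. As $z\ne0$, the vectors $\tilde Az$ fill a neighborhood of $Az$.
\end{proof}

We now pass to nonlinear maps. The signs $\epsilon_k$ of a continuous $\chi$-SSR Jacobian are constant on a box, since a box is connected.

\begin{Theorem}\label{thm:vdp}
Let $g$ be a $C^1$ map from a box to $\R^n$ whose Jacobian is $\chi$-SSR at every point. For distinct points $a,b$ of the box and every $k$,
\[
a-b\in C_k\quad\Longrightarrow\quad\eta_k\,(g(a)-g(b))\in\Int C_k .
\]
In particular, $g$ is injective.
\end{Theorem}

The idea of moving an extremal counterexample comes from the univalence theorem of Gale and Nikaid\^o~\cite{GN}. Here the direction of motion is supplied by the VDP of the transposed Jacobian.

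\begin{proof}
We use induction on $k$. The case $k=0$ is vacuous. Replacing $g$ by $-g$ reverses $\eta_k$, so we may assume that $\eta_k=1$. Let $B$ be the smallest box containing $a$ and $b$, and let
\[
X:=\{x\in B\setminus\{b\}:\ x-b\in C_k,\ g(x)-g(b)\notin\Int C_k\}.
\]
We must show that $X$ is empty. The set $X\cup\{b\}$ is compact. If points $x^\nu\in X$ tended to $b$, then a limit point $v$ of $(x^\nu-b)/|x^\nu-b|$ would satisfy $v\in C_k$ and $J_g(b)v\notin\Int C_k$, contrary to Lemma~\ref{lem:lin}. So $X$ is compact. Suppose that it is not empty, choose $x\in X$ closest to $b$, and put
\[
z:=x-b,\qquad y:=g(x)-g(b),\qquad A:=J_g(x).
\]
If $z$ or $-z$ were in $C_{k-1}$, the induction hypothesis would put $y$ in $\Int C_{k-1}$ or $-\Int C_{k-1}$. Both sets lie in $\Int C_k$, so this is impossible. Lemma~\ref{lem:cones}(i) now gives
\begin{equation}\label{eq:notneg}
-z\notin C_k .
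\end{equation}

Choose $\hat y\notin C_k$ so close to $y$ that $\hat y_iy_i\ge0$ for all $i$. Lemma~\ref{lem:cones}(ii), applied to $\hat y$, gives a vector $w$ such that
\[
V_k'w=-e^k,\qquad w_iy_i\ge0\ \text{ for all }i,
\]
and the support $S$ of $w$ has at most $k$ elements. We claim that $-w\in C_k$. Otherwise $V_k'E(-w)=-e^k$ for some $E\ge0$. Then $V_k'(I+E)w=0$, which contradicts \eqref{eq:supp}.

Apply Proposition~\ref{prop:alt}(ii) to the matrix with entries $-w_iA_{il}z_l$, $i\in S$, $l\in[n]$. There are two cases.

\emph{Case 1. There is $D\ge0$ with $w_i(ADz)_i<0$ for all $i\in S$.}
Let $\tilde x:=x-tDz$ with $t>0$ small. Then $\tilde x-b=(I-tD)z$ is nonzero, lies in $C_k$, and is shorter than $z$. Also $\tilde x\in B$. The vector $\tilde y:=g(\tilde x)-g(b)$ satisfies
\[
w_i\tilde y_i=w_iy_i-t\,w_i(ADz)_i+o(t)>0,\qquad i\in S .
\]
So $w=E\tilde y$ for some $E\ge0$, and $\tilde y\notin C_k$ by Lemma~\ref{lem:cones}(ii). Thus $\tilde x\in X$, contrary to the choice of $x$.

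\emph{Case 2. There is $E\ge0$ such that $q:=-Ew$ is nonzero and $z_l(A'q)_l\le0$ for all $l$.}
Since $-w\in C_k$, we have $q\in C_k$. By Lemma~\ref{lem:lin}, $A'q\in\Int C_k$, so $A'q-tz\in C_k$ for small $t>0$. This vector has the sign of $-z_l$ at every $l$ with $z_l\ne0$. Hence $-z\in C_k$, contrary to \eqref{eq:notneg}.

So $X$ is empty. Injectivity follows from parts (i) and (iii) of Lemma~\ref{lem:cones}.
\end{proof}

\begin{Corollary}\label{cor:vdp}
Let $g$ be $C^1$, and let $a\ne b$.
\begin{enumerate}[(i)]
\item If $J_g$ is $SSR$ throughout a box containing $a$ and $b$, then $s^+(g(a)-g(b))\le s^-(a-b)$.
\item If $J_g$ is nonsingular and TN throughout $\R^n$, then $s^-(g(a)-g(b))\le s^-(a-b)$ and $s^+(g(a)-g(b))\le s^+(a-b)$.
\end{enumerate}
\end{Corollary}
\begin{proof}
For the Vandermonde matrix, $V_kc$ lists the values at $1,\dots,n$ of the polynomial $c_1+c_2t+\dots+c_kt^{k-1}$. So $C_k\cup(-C_k)=\{z:s^-(z)\le k-1\}$. Also, $s^+(z)$ is the maximum of $s^-$ on any small neighborhood of $z$. This gives (i).

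For (ii), apply (i) to $Gg$, where $G$ is TP and tends to $I$. Since $s^-$ is lower semicontinuous, we get the first inequality. Letting $a$ vary in a small neighborhood gives the second, because $g$ is an open map.
\end{proof}

The last inequality is the additional hypothesis made in~\cite{OKM}.

\subsection{Matrices whose products have real eigenvalues}

The next result is the implication (iii)$\Rightarrow$(iv) of Theorem~\ref{thm:dich}.

\begin{Proposition}\label{prop:conv}
Let $\A$ be a structural class all of whose finite products have only real, nonzero eigenvalues. Then there is a signing $\chi$ such that every $A\in\A$ is $\chi$-SSR.
\end{Proposition}
\begin{proof}
The matrices in $\A$ are nonsingular, so the set $\mathcal S$ of their finite products is open. We claim that the eigenvalues of each $M\in\mathcal S$ have distinct moduli. Otherwise $M^2\in\mathcal S$ is similar over $\R$ to an upper triangular matrix whose first two diagonal entries are equal. Perturbing the entries $(1,2)$ and $(2,1)$ slightly, so that their product is negative, gives an element of $\mathcal S$ with nonreal eigenvalues. This proves the claim.

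Order the eigenvalues of $M\in\mathcal S$ by decreasing modulus, and fix $k$. The eigenvalue $\lambda_1\cdots\lambda_k$ of $M^{(k)}$ has maximal modulus, is real and nonzero, and depends continuously on $M$. Choose $B\in\A$ with no zero minor, which is possible because $\A$ is open. For $A\in\A$ consider
\[
M=D_1AD_2BD_3B\in\mathcal S,\qquad D_1,D_2,D_3>0 .
\]
By connectedness the sign $\sigma(A)$ of $\lambda_1\cdots\lambda_k$ does not depend on $D_1,D_2,D_3$. It is locally constant in $A$.

Let $D_1,D_2,D_3$ tend to the coordinate projections onto $k$-element sets $\alpha$, $\beta$, and $\gamma:=[k]$. Then $M^{(k)}$ tends to a matrix of rank at most one with trace $A(\alpha|\beta)B(\beta|\gamma)B(\gamma|\alpha)$. Therefore
\begin{equation}\label{eq:triple}
\sigma(A)\,A(\alpha|\beta)B(\beta|\gamma)B(\gamma|\alpha)\ge0 .
\end{equation}
If $A(\alpha|\beta)$ were zero, this minor would take both signs near $A$, contrary to \eqref{eq:triple}. So \eqref{eq:triple} is strict.

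Take $A=B$ and $\alpha=\gamma$ in \eqref{eq:triple}, and compare a general $\beta$ with $\beta=\gamma$. This shows that $B(\gamma|\beta)$ and $B(\beta|\gamma)$ have the same sign, which we call $\chi(\beta)$. Now \eqref{eq:triple} is the required inequality, with $\epsilon_k=\sigma(A)$.
\end{proof}

\subsection{Matrices that are $SSR_k$ for selected values of $k$}

Theorem~\ref{thm:dich} decides which of the classes studied in~\cite{AMG} force regular dynamics.

\begin{Corollary}
Let $\mathcal O\subseteq[n-1]$, and let $\A$ be the class of nonsingular matrices that are $SSR_k$ for all $k\in\mathcal O$. If $\mathcal O=[n-1]$, then every bounded trajectory of a $T$-periodic $\A$-system on a box converges to a $2T$-periodic trajectory. Otherwise some periodic $\A$-system on a compact box has a horseshoe.
\end{Corollary}
\begin{proof}
In the first case $F^2$ has a TP Jacobian, and Theorem~\ref{thm:osc}(i) applies to it.

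Suppose that $j\in[n-1]\setminus\mathcal O$. Let $Q$ be the orthogonal matrix obtained from the Vandermonde matrix by the Gram--Schmidt process, so that all $Q(\alpha|[k])>0$. Let $R$ be the rotation by $\pi/2$ in the coordinates $j,j+1$. Choose integers $p_1<\dots<p_j=p_{j+1}<\dots<p_n$, and put $A:=Q\diag(t^{p_1},\dots,t^{p_n})RQ'$. For $k\ne j$ the Cauchy--Binet formula gives
\begin{equation}\label{eq:asym}
A(\alpha|\beta)=t^{p_1+\dots+p_k}\bigl(Q(\alpha|[k])Q(\beta|[k])+O(t)\bigr)\quad\text{as }t\downarrow0 .
\end{equation}
So $A\in\A$ for small $t>0$. It has nonreal eigenvalues, and Theorem~\ref{thm:dich} applies.
\end{proof}

\begin{Example}
Theorem~\ref{thm:dich} also gives convergence for classes that are not $SSR$. Let $V$ be any square matrix with all $V(\alpha|[k])\ne0$, and put $\chi(\alpha):=\sgn V(\alpha|[k])$. As in \eqref{eq:asym}, $V\diag(t,t^2,\dots,t^n)V'$ is $\chi$-TP for small $t>0$.

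Take $n=4$ and a nonsingular $V$ with first columns $(1,1,1,1)'$, $(1,2,3,4)'$, $(0,1,0,1)'$. The minors $V(\alpha|[3])$ are $-2,-2,2,2$. So the $\chi$-TP matrices have positive minors of orders $1$, $2$, and $4$, and minors of both signs of order~$3$. No relabeling or sign change of the variables makes them $SSR$. Indeed, keeping $SSR_1$ forces all the signs to agree, and keeping $SSR_2$ then allows only the identity and the reversal of the variables.
\end{Example}

\section{Applications to Discrete-Time Dynamical Systems}\label{sec:appl}

\subsection{Linear systems}

Put $\T_k:=(\Int C_k)\setminus(-C_k)$. We call the $2n$ sets $\pm\T_1,\dots,\pm\T_n$ \emph{types}. They are open, invariant under multiplication by positive numbers, and do not contain $0$. They are pairwise disjoint by Lemma~\ref{lem:cones}(i). For $\chi\equiv1$, a type records the number of sign changes and the sign of the last entry.

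A sequence of nonzero vectors $z(i)$ is \emph{diminishing} if, for each $k$ and each choice of sign,
\[
\pm z(i)\in C_k\quad\Longrightarrow\quad\pm z(i+1)\in\Int C_k .
\]
By Lemma~\ref{lem:lin}, the nonzero solutions of
\begin{equation}\label{eq:ltv}
z(i+1)=A(i)z(i)
\end{equation}
are diminishing when every $A(i)$ is $\chi$-TP.

\begin{Lemma}\label{lem:types}
Let $z(i)$ be a diminishing sequence, and let $\T$ be a type with closure $\overline\T$.
\begin{enumerate}[(i)]
\item There is a type that contains $z(i)$ for all large $i$.
\item If $z(i-1)$ and $z(i+1)$ lie in $\overline\T$, then $z(i)\in\T$.
\item The sequence does not meet both $\T$ and $-\T$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Let $k$ be minimal such that some term lies in $C_k\cup(-C_k)$, say in $C_k$. All later terms lie in $\Int C_k$. By minimality and Lemma~\ref{lem:cones}(i), none of them lies in $-C_k$.

For (ii) and (iii) we may take $\T=\T_k$. Then $\overline\T\subseteq C_k\setminus(-\Int C_k)$. In (ii), $z(i-1)\in C_k$ gives $z(i)\in\Int C_k$, and $z(i+1)\notin-\Int C_k$ gives $z(i)\notin-C_k$. For (iii), after a visit to $\T_k$ the sequence stays in $C_k$, which is disjoint from $-\T_k$. The same holds with the signs reversed.
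\end{proof}

The next lemma is an analogue of the uniqueness of Floquet solutions for parabolic equations~\cite{CLM}.

\begin{Lemma}\label{lem:floq}
Let $A(i)$, $i\in\Z$, lie in a compact set of $\chi$-TP matrices. If two solutions $p,q$ of \eqref{eq:ltv} lie in one type $\T$ for all $i\in\Z$, then $p$ is a positive multiple of $q$.
\end{Lemma}
\begin{proof}
We may take $\T=\T_k$. Let $A$ range over the compact set and $z$ over unit vectors. By Lemma~\ref{lem:lin}, the vectors $Az$ with $z\in C_k$ form a compact subset of $\Int C_k$. The vectors $A^{-1}z$ with $z\notin-\Int C_k$ form a compact set disjoint from $-C_k$. So there is $\delta>0$ such that, for every solution $z$, the closed ball of radius $\delta|z(i)|$ about $z(i)$
\begin{enumerate}[(a)]
\item lies in $C_k$ if $z(i-1)\in C_k$;
\item lies in $\T_k$ if $z(i-1),z(i+1)\in\T_k$.
\end{enumerate}
Put $\rho_i:=|p(i)|/|q(i)|$ and
\[
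t_i:=\max\{t\ge0:\ p(i)-tq(i)\in C_k\}.
\]
By (b), the vector $p(i)-tq(i)$ lies in $\T_k$ for $0\le t\le\delta\rho_i$ and in $-\T_k$ for $t\ge\rho_i/\delta$. So $\delta\rho_i\le t_i\le\rho_i/\delta$. Applying (a) to the solution $p-t_iq$ gives
\begin{equation}\label{eq:incr}
t_{i+1}-t_i\ \ge\ \delta\,\frac{|p(i+1)-t_iq(i+1)|}{|q(i+1)|} .
\end{equation}
Thus $t_i$ is nondecreasing, and $\rho_i\ge\delta^2\rho_0$ for $i\ge0$. Exchanging $p$ and $q$ gives $\rho_i\le\delta^{-2}\rho_0$ for $i\ge0$. Hence $t_i$ has finite limits $t_\pm$ as $i\to\pm\infty$.

Suppose that $t_-<t<t_+$ for some $t$. By \eqref{eq:incr},
\[
p(i+1)-tq(i+1)=(t_i-t)q(i+1)+o(|q(i+1)|)\quad\text{as }i\to\pm\infty .
\]
By (b), the solution $p-tq$ then meets both $-\T_k$ and $\T_k$, contrary to Lemma~\ref{lem:types}(iii). So $t_i$ is constant, and \eqref{eq:incr} gives $p=t_0q$.
\end{proof}

For Theorem~\ref{thm:osc} we need to know that successive values of the first state variable depend on the initial state through a TP matrix. Related facts for time-invariant systems appear in~\cite{GBS}.

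\begin{Lemma}\label{lem:obs}
Let $A_1,\dots,A_m\in\R^{n\times n}$ be TP, with $m\le n$. The $m\times n$ matrix whose $l$th row is the first row of $A_l\cdots A_1$ is TP.
\end{Lemma}
\begin{proof}
This is clear for $m=1$. For $m>1$ the matrix equals $MA_1$, where the first row of $M$ is $(e^1)'$ and the other rows form the corresponding matrix for $A_2,\dots,A_m$. The latter is TP by induction. So a minor of $M$ is zero if it uses the first row but not the first column, and is positive otherwise. In particular $M$ is TN and all $M(\alpha|[k])>0$. The Cauchy--Binet formula shows that $MA_1$ is TP.
\end{proof}

\subsection{Nonlinear systems}

The convergence proofs in~\cite{AMG,KMF,Smith91} rely on a state variable that is eventually monotone along the orbits of the period map. For a general signing we have no such variable. We show instead that types are transitive when one of the two steps is small.

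\begin{Proposition}\label{prop:per}
Let $g$ be a $C^1$ map of a box into itself whose Jacobian is $\chi$-TP at every point. Let $K$ be a compact subset of the box with $g(K)\subseteq K$. There is $N$ such that for every $x\in K$ the sequence $(g^{ml}(x))_{l\ge0}$ converges for some $m\in[N]$.
\end{Proposition}
\begin{proof}
By Theorem~\ref{thm:vdp}, $g$ is injective, and $g^i(b)-g^i(a)$ is a diminishing sequence whenever $a\ne b$. Let $\tau(a,b)$ be the type that eventually contains it. Then $\tau(b,a)=-\tau(a,b)$ and $\tau(g(a),g(b))=\tau(a,b)$. Moreover,
\begin{equation}\label{eq:lim}
\text{if }(g^{i_\nu}(a),g^{i_\nu}(b))\to(a^*,b^*),\ i_\nu\to\infty,\text{ and }a^*\ne b^*,\text{ then }b^*-a^*\in\tau(a,b).
\end{equation}
To see this, pass to a subsequence along which the pairs at time $i_\nu-1$ also converge, and apply Lemma~\ref{lem:types}(ii).

\emph{Step 1. There is $\varepsilon>0$ with the following property. If $a,b,c\in K$ satisfy $\tau(a,b)=\tau(b,c)=\T$ and $\liminf_i|g^i(b)-g^i(a)|<\varepsilon$, then $\tau(a,c)=\T$.}

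Note that $a\ne c$, since $\T\ne-\T$. Suppose that the claim fails for $\varepsilon=1/\nu$, for every $\nu$. Passing to a subsequence, we may assume that $\T$ is fixed. After shifting time we obtain orbits $a^\nu(i),b^\nu(i),c^\nu(i)$ in $K$, $i\ge-\nu$, such that $p^\nu:=b^\nu-a^\nu$ and $q^\nu:=c^\nu-b^\nu$ lie in $\T$ at all these times, and
\begin{equation}\label{eq:bad}
|p^\nu(0)|<1/\nu,\qquad p^\nu(0)+q^\nu(0)\notin\T .
\end{equation}
Along a further subsequence these orbits converge, for each $i\in\Z$, to orbits $a(i),b(i),c(i)$ in $K$. We have $a(0)=b(0)$, so $a(i)=b(i)$ for all $i$ by injectivity.

If $c(0)\ne b(0)$, then $c(i)-b(i)$ is a diminishing sequence in $\overline\T$, and hence in $\T$. So $p^\nu(0)+q^\nu(0)\to c(0)-b(0)\in\T$. This contradicts \eqref{eq:bad}, since $\T$ is open.

If $c(0)=b(0)$, then all three limit orbits coincide. Put $A(i):=J_g(b(i))$. Then $p^\nu(i+1)=A^\nu(i)p^\nu(i)$, where $A^\nu(i)$ is an average of $J_g$ over a segment that shrinks to $b(i)$. So $A^\nu(i)\to A(i)$, and the same is true for $q^\nu$. Along a subsequence, $p^\nu/|p^\nu(0)|$ and $q^\nu/|q^\nu(0)|$ therefore converge, for each $i\in\Z$, to solutions $p,q$ of \eqref{eq:ltv} with $|p(0)|=|q(0)|=1$. These lie in $\overline\T$, and hence in $\T$. Lemma~\ref{lem:floq} gives $p=q$. Thus
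\[
\frac{p^\nu(0)+q^\nu(0)}{|p^\nu(0)|+|q^\nu(0)|}\to p(0)\in\T,
\]
which again contradicts \eqref{eq:bad}.

\emph{Step 2. Choice of $m$.}
Cover $K$ by $N_0$ sets of diameter at most $\varepsilon/2$. Among any $N_0+1$ consecutive terms of the orbit of $x$, two lie in the same set. So there is $m\in[N_0]$ with $\liminf_i|g^{i+m}(x)-g^i(x)|<\varepsilon$. We take $N:=N_0$ and put $h:=g^m$.

If $h(x)=x$ we are done. Otherwise let $\T:=\tau(x,h(x))$. Applying Step~1 inductively to $x$, $h(x)$, $h^{l+1}(x)$ gives
\[
h^l(x)\ne x\quad\text{and}\quad\tau(x,h^l(x))=\T\qquad\text{for all }l\ge1 .
\]
Let $\omega$ be the set of limit points of $(h^l(x))_l$. It is compact, and $h$ maps it homeomorphically onto itself. By \eqref{eq:lim},
\begin{equation}\label{eq:omega}
h^l(y)-y\in\T\cup\{0\}\qquad\text{for all }y\in\omega,\ l\ge0 .
\end{equation}

\emph{Step 3. Fixed points in $\omega$.}
Let $y\in\omega$ be recurrent under $h$. By \eqref{eq:omega}, the vectors $h^l(y)-h(y)$, $l\ge1$, lie in $\T\cup\{0\}$. They accumulate at $y-h(y)$, which lies in the open set $-\T$ unless it is zero. So $h(y)=y$. By Birkhoff's recurrence theorem, every nonempty compact $h$-invariant subset of $\omega$ thus contains a fixed point of $h$.

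If $u\in\omega$ is a fixed point, then $u\ne x$, and \eqref{eq:lim} gives
\begin{equation}\label{eq:fix}
u-y\in\tau(x,u)\qquad\text{for all }y\in\omega\setminus\{u\}.
\end{equation}
Any two distinct fixed points $u,\tilde u\in\omega$ therefore satisfy $\tau(x,u)=-\tau(x,\tilde u)$. So $\omega$ contains at most two fixed points.

\emph{Step 4. The set $\omega$ is a single point.}
Let $u\in\omega$ be a fixed point, and suppose that $\omega\ne\{u\}$. Choose an open ball $U$ about $u$ such that $\overline U$ contains no other fixed point in $\omega$ and $\omega\not\subseteq\overline U$. We argue as in the Butler--McGehee lemma~\cite{FW}. The sequence $h^l(x)$ is outside $U$ infinitely often. It also comes arbitrarily close to $u$, so it makes arbitrarily long visits to $U$. Taking limits of the points just before and just after these visits, we obtain $v,w\in\omega\setminus U$ with
\[
h^l(v)\in\overline U\quad\text{and}\quad h^{-l}(w)\in\overline U\qquad\text{for all }l\ge1 .
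\]
By Step~3, the limit sets of $(h^l(v))_l$ and $(h^{-l}(w))_l$ both contain $u$. So \eqref{eq:omega} gives $u-v\in\overline\T$ and $w-u\in\overline\T$. Since distinct types are open and disjoint, \eqref{eq:fix} yields both $\tau(x,u)=\T$ and $\tau(x,u)=-\T$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
(i)$\Rightarrow$(ii). A full shift has orbits that do not converge to periodic orbits.

(iii)$\Rightarrow$(iv). This is Proposition~\ref{prop:conv}.

(iv)$\Rightarrow$(i). For each $i$, the signs $\epsilon_k$ of $J(i,x)$ are constant on the box. By the chain rule, $g:=F^2$ has a $\chi$-TP Jacobian. Apply Proposition~\ref{prop:per}, with $K$ the closure of the given orbit of $g$. If the box is compact, taking $K$ to be the whole box gives the bound on the periods.

(ii)$\Rightarrow$(iii). Suppose that (iii) fails. It is enough to find a periodic $\A$-system on $\R^n$ with a horseshoe. Indeed, choose a smooth bounded function on $\R$ with positive derivative that equals the identity on an interval containing all coordinates of the horseshoe trajectories. Applying it to each component of each $f(i,\cdot)$ gives an $\A$-system with the same horseshoe that maps $\R^n$ into a compact cube.

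\emph{Case 1. Some $A\in\A$ is singular.}
Let $Av=0$ with $|v|=1$. Let $\psi:\R\to\R$ be smooth with bounded derivative $\dot\psi$, and let $\psi(t)=5t(1-t)$ on $[0,1]$. Put
\[
f(x):=cAx+\psi(v'x)v .
\]
Its Jacobian $c\,(A+c^{-1}\dot\psi(v'x)vv')$ lies in $\A$ for all $x$ if $c$ is large. Also $f(tv)=\psi(t)v$. On the set of points whose orbits stay in $[0,1]$, the map $\psi$ is conjugate to the one-sided full shift~\cite[Section~2.5]{KH}.

\emph{Case 2. Some product $M=A_m\cdots A_1$ of matrices in $\A$ has a nonreal eigenvalue.}
Then $MW=rWR$ for some $r>0$, some $W\in\R^{n\times2}$ of rank two, and some planar rotation $R$. Let $L$ be a left inverse of $W$. Replace $A_m$ by $r^{-1}(I+W(R_0-I)L)A_m\in\A$, where $R_0$ is a small rotation such that $R_0R$ has finite order. We may thus assume that $MW=WR$, with $R$ of finite order.

Smale's horseshoe is an orientation-preserving embedding of a disc in the plane~\cite[Section~2.5]{KH}. By isotopy extension, there is a smooth compactly supported isotopy $\Psi_t$ of $\R^2$, $0\le t\le1$, from the identity to a map $\Psi_1$ with a horseshoe. Take a large $N$ with $R^N=I$, and for $l\in[N]$ put
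\[
\phi_l:=R^l\circ\Psi_{l/N}\circ\Psi_{(l-1)/N}^{-1}\circ R^{-l},\qquad H_l(x):=x+W(\phi_l(Lx)-Lx).
\]
As $N\to\infty$, $J_{H_l}\to I$ uniformly in $x$ and $l$. So for large $N$ every $H_l\circ A_m$ has its Jacobian in $\A$. Consider the $mN$-periodic $\A$-system that applies $A_1,\dots,A_{m-1},H_l\circ A_m$ in turn, for $l=1,\dots,N$. Since $H_l(MW\xi)=W\phi_l(R\xi)$, the composition telescopes:
\[
F(W\xi)=WR^N\Psi_1(\xi)=W\Psi_1(\xi),\qquad\xi\in\R^2 .
\]
So this system has a horseshoe.
\end{proof}

\subsection{Nonlinear systems with an oscillatory Jacobian}

If $\Omega$ is not a box, two trajectories may move so far apart that Theorem~\ref{thm:vdp} cannot be applied at each step. We apply it only once, to a map from the initial state to $n$ later values of the first state variable. Periodicity is not needed for this.

\begin{Proposition}\label{prop:cross}
Suppose that $J(i,x)$ is TP for all $i\ge0$ and all $x\in\Omega$. Let $a\ne b$ lie in a box $B\subseteq\Omega$, and put $d(i):=x_1(i,a)-x_1(i,b)$. Then
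\[
s^+\bigl((d(1),\dots,d(i))'\bigr)\le n-1\quad\text{for every }i\ge1 .
\]
In particular, $d(i)$ is either eventually positive or eventually negative.
\end{Proposition}
\begin{proof}
We use $\chi\equiv1$ and the Vandermonde matrix. After exchanging $a$ and $b$ if necessary, $a-b\in C_n$. If the bound fails, then $d$ alternates weakly in sign at some $n+1$ positive times. Omitting the first or the last of them, we obtain $1\le j_1<\dots<j_n$ with
\begin{equation}\label{eq:altern}
(-1)^{n-l}d(j_l)\le0,\qquad l\in[n].
\end{equation}
Let $g(\xi):=(x_1(j_1,\xi),\dots,x_1(j_n,\xi))'$. By the chain rule and Lemma~\ref{lem:obs}, $J_g$ is TP on $B$. So $g(a)-g(b)\in\Int C_n$ by Theorem~\ref{thm:vdp}.

By \eqref{eq:altern}, $C_n$ then contains a strictly alternating vector with negative last entry. But a polynomial of degree $n-1$ with positive leading coefficient and $n-1$ roots in $(1,n)$ is positive at $n$. This is a contradiction.
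\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:osc}]
Let $\Gamma\subseteq\Omega$ be the union of the $N$ boxes. By Proposition~\ref{prop:prod}, $F^r$ has a TP Jacobian on $\Omega$ for every $r\ge n$. So Proposition~\ref{prop:cross} applies to the iteration of any such $F^r$.

Two terms of the sequence $(F^{nl}(a))_l$ lie in the same box. Write them as $b$ and $H(b)$, where $H=F^r$ with $r\ge n$. Either $H(b)=b$, or Proposition~\ref{prop:cross} shows that the first entry of $H^l(b)$ is eventually monotone. In both cases this entry converges.

The limit set $\omega\subseteq\Gamma$ of $(H^l(b))_l$ is $H$-invariant, and all its points have the same first entry. By Proposition~\ref{prop:cross}, no box contains two distinct points of $\omega$. So $\omega$ is finite. A finite limit set of a precompact orbit is a single periodic orbit, and the orbit converges to it with a definite phase. Hence there is a periodic point $u$ of $F$, of minimal period $m$ say, with $F^{ml}(a)\to u$. The orbit of $u$ lies in $\Gamma$.

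Suppose that $m>N$. Then two distinct points $v,w$ of this orbit lie in one box. Choose $r\ge n$ with $r\equiv1\pmod m$. The map $F^r$ permutes the orbit cyclically. So the first entry of $F^{rl}(v)-F^{rl}(w)$ is $m$-periodic in $l$ and sums to zero over a period. This contradicts Proposition~\ref{prop:cross}, and so $m\le N$.

In (i) one compact box suffices. In (ii) the closure of the trajectory is covered by finitely many small cubes contained in $\Omega$.
\end{proof}

\begin{Example}\label{ex:box}
The map
\[
f(x)=\Bigl(1+\tfrac14x_1x_2,\ \ 1+\tfrac1{20}\bigl(x_1^2x_2^2+\tfrac1{10}x_2\bigr)\Bigr)'
\]
sends $[1,2]^2$ into itself. Up to positive row factors, its Jacobian and the average of the Jacobian over the segment from $(1,1)'$ to $(1,2)'$ are
\[
\begin{bmatrix}x_2&x_1\\2x_1x_2^2&2x_1^2x_2+\frac1{10}\end{bmatrix}
\quad\text{and}\quad
\begin{bmatrix}3/2&1\\14/3&31/10\end{bmatrix}.
\]
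The determinants are $x_2/10$ and $-1/60$. So Theorem~\ref{thm:osc}(i) applies, although \eqref{eq:avg} and the weaker assumption of~\cite{KMF} both fail.
\end{Example}

\begin{Example}\label{ex:cycle}
Fix $N\ge2$. In the coordinates $u=x_1+x_2$ and $w=x_2-x_1$, let $\Omega$ be the compact convex set
\[
-4N-1\le u\le0,\qquad-\tfrac12\le w\le N-\tfrac12 .
\]
Put $\phi:=u-\frac18\sin^2(\pi w)$. Let $\psi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-0.1]$ and to $1$ on $[-0.05,\infty)$. If $j$ is the integer nearest to $w$, let $c(w)\in\{0,\dots,N-1\}$ be the residue of $j+1$ modulo $N$. Define $f:(u,w)\mapsto(U,W)$ by
\[
U=\delta\phi-4N(1-\psi(\phi))-0.02,\qquad W=\tfrac14\delta w+\psi(\phi)c(w).
\]
The map is smooth on $\{u<0.02\}$, because there $\psi(\phi)$ vanishes near the jumps of $c$. For small $\delta>0$ it sends $\Omega$ into its interior.

We have $U_u=\delta+4N\dot\psi(\phi)$ and $|\phi_w|<1/2$. Hence
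\[
|U_w|<\tfrac12U_u,\qquad|W_u|+|W_w|\le\tfrac14\delta+\tfrac32N\dot\psi(\phi)<\tfrac12U_u .
\]
In the coordinates $x_1,x_2$, the entries of $J_f$ have the form $\frac12(U_u\pm U_w\pm W_u\pm W_w)$, so they are positive. The determinant is $U_uW_w-U_wW_u=\delta U_u/4>0$. Thus $J_f$ is TP on $\Omega$.

On the squares $S_j:=\{|u+0.02|\le0.01,\ |w-j|\le0.01\}$, $j=0,\dots,N-1$, we have $\psi(\phi)=1$. For small $\delta$, the map $f$ therefore contracts $S_j$ into $S_{j+1}$, with indices modulo $N$. So $f$ has an attracting periodic orbit of minimal period $N$. This orbit is covered by $N$ small boxes in $\Omega$, so the bound in Theorem~\ref{thm:osc} is attained.
\end{Example}

\section{Conclusions}\label{sec:conc}

The VDP of a sign-regular matrix passes to every nonlinear map on a box whose Jacobian is strictly sign-regular at each point. As a result, entrainment on a box can be verified from the Jacobian alone. On other open state spaces precompact trajectories still approach periodic ones, and the period is bounded by the number of boxes needed to cover them. Among structural conditions, strict sign-regularity with respect to some signing is both necessary and sufficient for convergence to periodic trajectories on boxes, and without it chaos occurs.

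Two questions are not settled here. First, for a general signing, Theorem~\ref{thm:dich} bounds the period of the limit only in terms of the system. We do not know whether a $T$-periodic system on a box with a $\chi$-TP Jacobian can have a periodic trajectory that is not $T$-periodic. Theorem~\ref{thm:osc} excludes this for $\chi\equiv1$. Second, Theorem~\ref{thm:dich} concerns open classes. Theorem~\ref{thm:osc} covers one important class that is not open, the oscillatory matrices, but we have not classified conditions that require certain minors to vanish.

\begin{thebibliography}{99}
\bibitem{AMG} R.~Alseidi, M.~Margaliot, and J.~Garloff, ``On the spectral properties of nonsingular matrices that are strictly sign-regular for some order with applications to totally positive discrete-time systems,'' \emph{J. Math. Anal. Appl.}, vol.~474, 2019; arXiv:1810.11358.
\bibitem{AMG2} R.~Alseidi, M.~Margaliot, and J.~Garloff, ``Discrete-time $k$-positive linear systems,'' \emph{IEEE Trans. Automat. Control}, vol.~66, 2021.
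\bibitem{OM} A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White, and G.~M. Ziegler, \emph{Oriented Matroids}, 2nd~ed. Cambridge University Press, 1999.
\bibitem{CLM} S.-N. Chow, K.~Lu, and J.~Mallet-Paret, ``Floquet bundles for scalar parabolic equations,'' \emph{Arch. Rational Mech. Anal.}, vol.~129, 1995.
\bibitem{FJ} S.~M. Fallat and C.~R. Johnson, \emph{Totally Nonnegative Matrices}. Princeton University Press, 2011.
\bibitem{FW} H.~I. Freedman and P.~Waltman, ``Persistence in models of three interacting predator-prey populations,'' \emph{Math. Biosci.}, vol.~68, 1984.
\bibitem{Gale} D.~Gale, \emph{The Theory of Linear Economic Models}. McGraw-Hill, 1960.
\bibitem{GN} D.~Gale and H.~Nikaid\^o, ``The Jacobian matrix and global univalence of mappings,'' \emph{Math. Ann.}, vol.~159, 1965.
\bibitem{GK} F.~R. Gantmacher and M.~G. Krein, \emph{Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems}. AMS Chelsea, 2002.
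\bibitem{GZ} M.~Gao and D.~Zhou, ``Dynamics of a class of time-period strongly 2-cooperative system: integer-valued Lyapunov function and embedding property of limit sets,'' arXiv:2401.08137.
\bibitem{GBS} C.~Grussler, T.~Burghi, and S.~Sojoudi, ``Internally Hankel $k$-positive systems,'' \emph{SIAM J. Control Optim.}, vol.~60, 2022.
\bibitem{KH} A.~Katok and B.~Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}. Cambridge University Press, 1995.
\bibitem{KMF} R.~Katz, M.~Margaliot, and E.~Fridman, ``Entrainment to subharmonic trajectories in oscillatory discrete-time systems,'' \emph{Automatica}, vol.~116, 108919, 2020.
\bibitem{Kushel} O.~Y. Kushel, ``Cone-theoretic generalization of total positivity,'' \emph{Linear Algebra Appl.}, vol.~436, 2012; arXiv:1301.3731.
\bibitem{MS} M.~Margaliot and E.~D. Sontag, ``Revisiting totally positive differential systems: A tutorial and new results,'' \emph{Automatica}, vol.~101, 2019.
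\bibitem{OKM} W.~M. Oliva, N.~M. Kuhl, and L.~T. Magalh\~aes, ``Diffeomorphisms of $\R^n$ with oscillatory Jacobians,'' \emph{Publ. Mat.}, vol.~37, pp.~255--269, 1993.
\bibitem{Pinkus} A.~Pinkus, \emph{Totally Positive Matrices}. Cambridge University Press, 2010.
\bibitem{Schwarz} B.~Schwarz, ``Totally positive differential systems,'' \emph{Pacific J. Math.}, vol.~32, 1970.
\bibitem{Smillie} J.~Smillie, ``Competitive and cooperative tridiagonal systems of differential equations,'' \emph{SIAM J. Math. Anal.}, vol.~15, 1984.
\bibitem{Smith91} H.~L. Smith, ``Periodic tridiagonal competitive and cooperative systems of differential equations,'' \emph{SIAM J. Math. Anal.}, vol.~22, 1991.
\bibitem{Smith98} H.~L. Smith, ``Planar competitive and cooperative difference equations,'' \emph{J. Difference Equ. Appl.}, vol.~3, 1998.
\bibitem{Ter} I.~Tere\v{s}\v{c}\'ak, ``Dynamical systems with discrete Lyapunov functionals,'' Ph.D. thesis, Comenius University, Bratislava, 1994.
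\bibitem{WM} E.~Weiss and M.~Margaliot, ``A generalization of linear positive systems with applications to nonlinear systems: Invariant sets and the Poincar\'e--Bendixson property,'' \emph{Automatica}, vol.~123, 2021.
\bibitem{Zhou} D.~Zhou, ``Robust dynamics of non-autonomous systems with nested invariant cone structures,'' arXiv:2210.08156.
\end{thebibliography}

\end{document}
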